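# Asymptotically exact covariances in strongly coupled binary networks with hard thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary units with random asymmetric couplings and asynchronous updates are a standard model of fluctuating activity outside equilibrium. For a single realization of the couplings, their pairwise covariances are commonly computed from a Gaussian closure, which leads to a Lyapunov equation. We prove that this equation is incorrect at leading order in the network size, for every bounded choice of susceptibilities, and we determine the equation that replaces it. For independent Gaussian couplings and prescribed mean activities, the matrix of time-lagged covariances is asymptotically that of a linear network in which each unit receives both white and colored noise. The error bound is uniform over monotone gain functions, so it covers all coupling strengths and includes hard thresholds. The theory gives the limiting width of the distribution of covariances. It also shows that couplings reconstructed from covariances and their slopes are biased, and that a scalar filter removes the bias.

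## I. Introduction

The kinetic Ising model with asymmetric couplings [1,2] is among the simplest interacting systems without detailed balance. As a model of a neuronal network, it relates the connections between cells to the correlations of their activities. With couplings of order $N^{-1/2}$, the covariance of two units is itself of order $N^{-1/2}$ and depends on the realization of the couplings. A theory of individual covariances therefore needs an error smaller than $N^{-1/2}$.

Mean-field theory describes single units [2,3] and covariances averaged over populations [4,5]. Dahmen, Bos and Helias [6] obtained equations for individual pairs by truncating the hierarchy of cumulants. Their Gaussian closure maps the network to Ornstein-Uhlenbeck processes driven by white noise. It agrees well with their simulations, but its error has not been controlled. For rate networks, Shen and Hu [7] proposed an equivalent linear network with colored noise, which Clark [8] derived by a cavity method and Wakhloo [9] by diagrams. These derivations are formal and expand the dynamics in small perturbations. Hard thresholds are a particular obstacle to making them rigorous, because the gain has no derivative and flipping one unit can change the macroscopic trajectory [10].

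Here we prove a linear equivalence for binary networks in continuous time that requires no smoothness of the gain. The proof expresses the squared error at fixed couplings through two replicas of the network. It then represents the replicas exactly as independent units that interact only through their empirical overlap.

The result identifies a memory term that the Gaussian closure omits and that has the same order in $N$ as the covariances. We show that no adjustment of the susceptibilities compensates for it. The same term biases the reconstruction of couplings, for which we give a consistent alternative.

## II. Network model and Gaussian closure

We consider $N$ units with states $n_k(t)\in\{0,1\}$. Each unit is updated at the times of its own Poisson process of unit rate, and then takes the value $1$ with probability $f_k(h_k)$. The gain $f_k:\mathbb R\to[0,1]$ is any nondecreasing, right-continuous function. Equivalently, each update draws a fresh threshold $\vartheta\in[-\infty,\infty]$ with distribution function $f_k$ and sets $n_k=H(h_k-\vartheta)$, where $H$ is the Heaviside function with $H(0)=1$. A hard threshold is a nonrandom $\vartheta=\theta_k$.

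The input is

$$h_k=\sum_l J_{kl}x_l,\qquad x_l=n_l-m_l,\qquad J_{kl}=\frac{g_lG_{kl}}{\sqrt N}\ \ (l\ne k),\qquad J_{kk}=0, \tag{1}$$

with independent standard normal $G_{kl}$ and $0\le g_l\le1$. The upper bound on $g_l$ only fixes the units, since the gain may be arbitrarily steep. The numbers $m_k$ are prescribed mean activities. With $v_k=m_k(1-m_k)$ and a standard normal $Z$, we require

$$\sigma^2:=\frac1N\sum_l g_l^2v_l\ge\sigma_0^2>0,\qquad m_k=\mathbb E f_k(\sigma Z). \tag{2}$$

Subtracting $m_l$ in (1) shifts each threshold by the mean input $(Jm)_k$. Any profile $m\in(0,1)^N$ can be realized with hard thresholds. For $g_l=1$, $m_k=\frac12$ and $\theta_k=0$, the spins $2n_k-1$ follow the zero-temperature dynamics of the fully asymmetric Sherrington-Kirkpatrick model. The initial states are independent with means $m_k$.

We write $\langle\cdot\rangle$ for the average at fixed $J$, while $\mathbb E$ also averages over $J$. The quantities of interest are

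$$C(t,s)=\langle n(t)n(s)^T\rangle-\langle n(t)\rangle\langle n(s)\rangle^T,\qquad Q(s)=C(s,s)+\partial_tC(t,s)\big|_{t\downarrow s}.$$

By the master equation, $Q_{kl}$ is the equal-time covariance of $f_k(h_k)$ and $n_l$ [4,6]. The Gaussian closure [6] replaces it by $S'_k(JC)_{kl}$, with susceptibilities $S'_k$. In the stationary state this gives

$$2C'_{kl}=(S'JC'+C'J^TS')_{kl},\qquad k\ne l, \tag{3}$$

where $S'=\operatorname{diag}(S'_k)$.

Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. A matrix with entries of order $N^{-1/2}$ has Frobenius norm of order $\sqrt N$, so asymptotic exactness means an error $o(\sqrt N)$. The symbol $\lesssim$ hides constants that depend only on $\sigma_0$ and the time horizon $T$.

## III. Statistics of a single unit

Let $u,u'$ be centered and jointly Gaussian, with variance $\sigma^2$ and covariance $\kappa\in[0,\sigma^2]$. The Hermite expansion of $f_k$ gives

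$$\Gamma_k(\kappa):=\operatorname{Cov}\big(f_k(u),f_k(u')\big)=S_k^2\kappa+\sum_{j\ge2}\gamma_{k,j}\kappa^j,\qquad S_k=\frac{\mathbb E[uf_k(u)]}{\sigma^2},$$

with $\gamma_{k,j}\ge0$ and $0\le S_k\le1/\sigma_0$.

Now drive unit $k$ by a centered Gaussian process $u(t)$ with covariance $K(t,s)\ge0$ and $K(t,t)=\sigma^2$. Its mean remains $m_k$. Conditioning on the last updates before $t$ and $s\le t$ gives its autocovariance,

$$a_k(t,s)=v_ke^{-(t-s)}+\int_s^t\!dt'\int_0^s\!dr\,e^{-(t-t')-(s-r)}\,\Gamma_k\big(K(t',r)\big). \tag{4}$$

Self-consistency requires $K=N^{-1}\sum_kg_k^2a_k$. We iterate this equation from $\sigma^2e^{-|t-s|}$. The iterates increase because $\Gamma_k$ is nonnegative and nondecreasing, and they are covariance functions with diagonal $\sigma^2$. They therefore converge to a solution, which we call $K$ from now on.

The driven unit obeys

$$dx_k=(-x_k+S_ku+\zeta_k)\,dt+d\mathcal M_k,\qquad \zeta_k=f_k(u)-m_k-S_ku. \tag{5}$$

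Given $u$, the process $\mathcal M_k$ is a martingale and $x_k(0)$ is centered. Hence $x_k(0)$, $\zeta_k$ and $\mathcal M_k$ are mutually uncorrelated. The covariance of $\zeta_k$ and the intensity of $\mathcal M_k$, which is the mean flip rate, are

$$\Delta_k(t,s)=\Gamma_k\big(K(t,s)\big)-S_k^2K(t,s),\qquad D_k(t)=2v_k-2\int_0^te^{-(t-r)}\Gamma_k\big(K(t,r)\big)\,dr. \tag{6}$$

## IV. Mapping of fluctuations to a linear network with colored noise

Let $W=\operatorname{diag}(S_k)J$ and $R(t)=e^{(W-1)t}$, and collect (6) into diagonal matrices $\Delta$ and $D$. Consider

$$\dot X=(W-1)X+\eta+\sqrt{D(t)}\,\xi, \tag{7}$$

where $\xi$ is standard white noise, $\eta$ is a centered Gaussian noise with covariance $\Delta(t,s)$, and $X(0)$ has covariance $V=\operatorname{diag}(v_k)$. All three are independent. The covariance of $X$ is

$$\begin{aligned}C^{\rm lin}(t,s)={}&R(t)VR(s)^T+\int_0^{\min(t,s)}R(t-r)D(r)R(s-r)^T\,dr\\&+\int_0^t\!\!\int_0^sR(t-r)\Delta(r,r')R(s-r')^T\,dr'\,dr,\end{aligned}$$

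and its equal-time covariance with $\eta$ is $M(t)=\int_0^tR(t-r)\Delta(t,r)\,dr$.

**Theorem 1.** *For all $t,s\le T$, uniformly over the gains and parameters satisfying (2),*

$$\mathbb E\|C(t,s)-C^{\rm lin}(t,s)\|_F+\mathbb E\|Q(t)-WC^{\rm lin}(t,t)-M(t)^T\|_F+\mathbb E|\langle n(t)\rangle-m|^2\lesssim N^{\frac12-\frac1{25}}.$$

Following [7,8], we subtract the linear response from each unit of the binary network:

$$y_k(t)=x_k(t)-S_k\int_0^te^{-(t-r)}h_k(r)\,dr,\qquad \zeta_k(t)=f_k(h_k(t))-m_k-S_kh_k(t).$$

The main step, proved in the Appendix, is that these residuals are almost uncorrelated between units.

**Proposition.** *Let $B=y(s)$ and let $A$ be $y(t)$ or $\zeta(t)$. Let $b_k$ be the expectation of $A_kB_k$ for the single unit of Sec. III, with $u$ in place of $h_k$. Then, for a constant $c$,*

$$\mathbb E\|\langle AB^T\rangle-\operatorname{diag}(b_k)\|_F^2\lesssim N^{11/12}\log^cN,\qquad \mathbb E|\langle A\rangle|^2\lesssim N^{5/12}\log^cN.$$

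To deduce Theorem 1, we solve the definition of $y$ for $x$:

$$x(t)=y(t)+\int_0^tWR(t-r)\,y(r)\,dr. \tag{8}$$

The process $X$ satisfies the same relation, with $y$ replaced by

$$Y(t)=e^{-t}X(0)+\int_0^te^{-(t-r)}(\eta+\sqrt D\xi)(r)\,dr.$$

By (5) and (6), the covariances of $Y$ with itself and with $\eta$ are exactly the matrices $\operatorname{diag}(b_k)$ of the Proposition.

We may assume $\|W\|\lesssim1$. Indeed, the Gaussian tail of $\|J\|$ makes the contribution of the complementary event exponentially small, since all quantities are bounded by a power of $N$ times $e^{c\|W\|}$. Inserting (8) then shows that $\langle x(t)x(s)^T\rangle-C^{\rm lin}(t,s)$ and $\langle\zeta(t)x(t)^T\rangle-M(t)^T$ have expected Frobenius norm $\lesssim N^{11/24}\log^cN$. It also gives $\mathbb E|\langle x\rangle|^2\lesssim N^{5/12}\log^cN$, so the products of means are of lower order. Since $Q=WC+\langle\zeta x^T\rangle-\langle\zeta\rangle\langle x\rangle^T$, the theorem follows.

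## V. Stationary covariances

In Secs. V–VIII the network is homogeneous, with $g_k=1$, $m_k=m$ and a nonconstant gain $f_k=f$. Constants may depend on $f$ and $m$. Now $\sigma^2=v$ and $W=SJ$. A bounded nonconstant $f$ is not affine, so $\Gamma$ is strictly convex. Together with $\Gamma(v)\le v$, this gives $0<S<1$ and $\Gamma(\kappa)<\kappa$ on $(0,v)$.

The stationary autocovariance of mean-field theory [2,3] is the even, exponentially decaying function defined for $t\geq0$ by

$$a'=-\Big(a^2-2\int_0^a\Gamma(\kappa)\,d\kappa\Big)^{1/2},\qquad a(0)=v.$$

It satisfies $a-a''=\Gamma(a)$ for $t>0$, and hence $a+a'=\int_0^\infty e^{-r}\Gamma(a(t+r))\,dr$. It therefore solves (4) with the lower limit of $r$ moved to $-\infty$.

By induction, the iterates defining $K$ lie below $a(t-s)$ and increase under a common shift of $t$ and $s$. So $K(t+r,r)$ increases, as $r\to\infty$, to a decaying solution of the same second order equation with initial value $v$. Conservation of energy identifies this solution as $a$. The noise statistics converge to

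$$D=-2a'(0+)>0,\qquad \Delta(t)=\Gamma(a(t))-S^2a(t)>0.$$

For a hard threshold with $m=\frac12$, for example,

$$S^2=\frac2\pi,\qquad D=\frac12\sqrt{\frac4\pi-1},\qquad \Delta=\frac{\arcsin 4a-4a}{2\pi}.$$

Bai and Yin [11] showed that $\limsup_N\|(G/\sqrt N)^p\|\le p+1$ almost surely for each $p$. Deleting the diagonal of $G/\sqrt N$ is a perturbation of vanishing norm. Thus, for fixed $S_1\in(S,1)$ and with probability tending to one, $\|W^p\|\lesssim S_1^p$ for all $p$ and $\|R(t)\|\lesssim e^{-(1-S_1)t}$.

On this event, dominated convergence shows that $C^{\rm lin}(t+s,t)$ converges in norm as $t\to\infty$, uniformly in $N$. Its limit is

$$C_\infty(s)=\int\frac{d\omega}{2\pi}\,e^{i\omega s}P(\omega)\,(1+i\omega-W)^{-1}(1-i\omega-W^T)^{-1},\qquad P=D+\hat\Delta, \tag{9}$$

where the hat denotes the Fourier transform. Likewise, $M(t)$ converges to

$$M=\int_0^\infty\Delta(t)R(t)\,dt=\sum_{p\ge0}\mu_pW^p,\qquad \mu_p=\int_0^\infty\Delta(t)\,e^{-t}\frac{t^p}{p!}\,dt>0.$$

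Stationarity of (7) gives the equation for $C_\infty:=C_\infty(0)$ that replaces (3):

$$\boxed{\,2C_\infty=WC_\infty+C_\infty W^T+D\,\mathbf 1+M+M^T.\,} \tag{10}$$

We write $\simeq$ if the Frobenius norm of the difference, divided by $\sqrt N$, tends to zero in probability as first $N\to\infty$ and then $t\to\infty$. Theorem 1 yields

$$C(t+s,t)\simeq C_\infty(s),\qquad Q(t)\simeq WC_\infty+M^T. \tag{11}$$

The first off-diagonal term of $M^T$ has a simple origin. The nonlinear part of the response of unit $k$ is correlated with the past states of $k$, and those states reach unit $l$ through $J_{lk}$. This contributes $\mu_1W_{lk}$ to $Q_{kl}$.

## VI. Error of the Gaussian closure

**Theorem 2.** *For every $S_{\max}$ there is $c>0$ such that the following holds with probability tending to one, as $N\to\infty$ and then $t\to\infty$. Every symmetric $C'$ that solves (3), with any susceptibilities $|S'_k|\le S_{\max}$, satisfies*

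$$\|C'-C(t,t)\|_F\ge c\sqrt N.$$

The susceptibilities may depend on $J$ and $C'$. The theorem therefore includes the self-consistent choice of [6] whenever its input variances stay away from zero.

We use two facts about Gaussian matrices. First, for a word $\Pi$ in $J$ and $J^T$, the limit $\tau(\Pi)$ in probability of $N^{-1}\operatorname{tr}\Pi$ counts the non-crossing pairings of each $J$ with a $J^T$ [12]. In particular, $\tau(J^p(J^T)^q)=\delta_{pq}$, and $\tau(JJ^TJ^p(J^T)^q)=2\delta_{pq}$ for $p\ge1$.

Second,

$$\frac1N\sum_k\big(\Pi_{kk}-\tau(\Pi)\big)^2\to0 \tag{12}$$

in probability. To see this, restore the diagonal of $G$, which makes its law invariant under orthogonal conjugation. Then $\Pi_{kk}$ is distributed as $e^T\Pi e$ for a uniform unit vector $e$, whose conditional variance is $\lesssim\|\Pi\|^2/N$. Both facts extend to the norm-convergent series $M$ and $C_\infty=\sum c_{pq}W^p(W^T)^q$. The coefficients $c_{pq}$ are bounded and positive, as the time-domain formula for $C^{\rm lin}$ shows.

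Put $\Theta_1=W+W^T$ and $\Theta_2=WW^T-S^2\mathbf 1$. Both have $\tau(\Theta_i)=0$, and

$$\tau(\Theta_1M)=S^2\mu_1,\qquad \tau(\Theta_2M)=0,\qquad \tau(\Theta_2C_\infty)=\sum_{p\ge1}c_{pp}S^{2p+2}>0.$$

Testing (10) against $\Theta_2$ gives $\tau(WC_\infty\Theta_2)=\tau(\Theta_2C_\infty)>0$. We can therefore subtract a constant multiple of $\Theta_2$ from $\Theta_1$ to obtain a symmetric $\Theta$ with $\tau(WC_\infty\Theta)=0$. Let $\Theta^\circ$ be its off-diagonal part. By (12), $\|\Theta-\Theta^\circ\|_F=o(\sqrt N)$.

The linear functional

$$\Lambda(C')=\frac1N\operatorname{tr}\big[\Theta^\circ(2C'-S'JC'-C'J^TS')\big]$$

vanishes on solutions of (3). On the other hand, (10) gives

$$\Lambda(C_\infty)=2S^2\mu_1+\frac2N\sum_k\Big(1-\frac{S'_k}S\Big)(WC_\infty\Theta)_{kk}+o(1).$$

By (12), the sum is $o(1)$ uniformly in $S'$. Finally, $|\Lambda(C')-\Lambda(C_\infty)|\lesssim(1+S_{\max})N^{-1/2}\|C'-C_\infty\|_F$. Together with (11), this proves Theorem 2.

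## VII. Width of the distribution of covariances

By (11) and the boundedness of $\|C_\infty\|$, the covariance averaged over pairs is $o(N^{-1/2})$. In the same limit, the mean square is given by

$$\frac1N\sum_{k\ne l}C_{kl}^2\to\iint\frac{d\omega\,d\omega'}{(2\pi)^2}\,\hat a(\omega)\hat a(\omega')\left[\Big|1-\frac{S^2}{(1-i\omega)(1+i\omega')}\Big|^{-2}-1\right]. \tag{13}$$

To derive this, expand (9) in $q=S/(1+i\omega)$. A non-crossing pairing of a word with four alternating blocks of $J$ and $J^T$ is specified by the four numbers of pairs between cyclically adjacent blocks. Hence

$$\tau\Big(\frac1{1-qJ}\,\frac1{1-\bar qJ^T}\,\frac1{1-q'J}\,\frac1{1-\bar q'J^T}\Big)=\frac1{(1-|q|^2)(1-|q'|^2)\,|1-\bar qq'|^2}.$$

The identity $a-a''=\Gamma(a)+D\delta(t)$ gives $P=(1+\omega^2-S^2)\hat a$. Substituting it yields $\tau(C_\infty^2)$ and $\tau(C_\infty)=v$. By (12), the diagonal contributes $v^2$, and subtracting this gives (13).

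The limit is positive, because $\Theta_1$ has zero diagonal and $\tau(\Theta_1C_\infty)>0$. Thus the relative error of (11) on the cross-covariances vanishes. Expression (13) has the form obtained for rate networks by a cavity calculation in [13].

## VIII. Reconstruction of connectivity

The Gaussian closure suggests estimating $W$ from $\widehat WC=Q$ [6,14]. By (11), $Q-WC\simeq M^T$, so every solution $\widehat W$ satisfies

$$\frac1N\operatorname{tr}\big[W(\widehat W-W)C\big]\to S^2\mu_1>0.$$

Since $\|CW\|_F\lesssim\sqrt N$, the Cauchy-Schwarz inequality gives $\|\widehat W-W\|_F\gtrsim\sqrt N$. This is the order of $\|W\|_F$ itself. The estimate is therefore inconsistent even when the covariances are known exactly.

The noise spectrum $P$ is common to all units, so one scalar filter can whiten it. The function $\Delta$ is an integrable covariance function, whence $P\ge D$. By Wiener's lemma, $D/P=1+\hat\psi$ for an integrable $\psi$ that depends only on $f$ and $m$. According to (9), $C_\psi=C_\infty+\psi*C_\infty$ is the covariance of an Ornstein-Uhlenbeck process with noise intensity $D$. Hence $C_\psi(s)=R(s)C_\psi(0)$ for $s\ge0$, and

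$$W=1+\big(C_\psi(1)-C_\psi(0)\big)\,\mathcal B^{-1},\qquad \mathcal B=\int_0^1C_\psi(s)\,ds. \tag{14}$$

We have $C_\psi(0)\succeq D/(2\|W-1\|)$ and $\mathcal B^{-1}=C_\psi(0)^{-1}(1-W)\sum_{j\ge0}R(j)$. Thus, with probability tending to one, all singular values of $\mathcal B$ exceed a constant $s_0>0$.

**Theorem 3.** *Evaluate (14) with $C_\infty(s)$ replaced by the covariances $C(t+s,t)$ of the binary network for $|s|\le t$, and by zero for $|s|>t$. Before inverting, raise all singular values below $s_0$ to $s_0$. The resulting estimate satisfies $\widehat W\simeq W$.*

For fixed $t$, Theorem 1 allows us to replace $C$ by $C^{\rm lin}$ in all integrals. Dominated convergence as $t\to\infty$ then shows that both matrices in (14) are recovered in the sense of $\simeq$. Raising the singular values is a Frobenius-nearest projection onto a set that contains $\mathcal B$, so it at most doubles the error. The inverse then has norm at most $1/s_0$, which proves the theorem.

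## IX. Discussion

We have determined the covariance matrix of an asynchronous binary network at fixed couplings, to leading order and for every monotone gain. The linear response $W$ is the one identified by Dahmen, Bos and Helias [6]. What changes is the noise, whose colored part adds $M+M^T$ to their Lyapunov equation. This term involves only the nonlinear Hermite coefficients of the gain. It can therefore be numerically small, which is compatible with the agreement reported in [6], but it does not vanish relative to the covariances as $N$ grows.

The closest work is that of Shen and Hu [7] and Clark [8]. The decomposition into a linear response and a residual is theirs, and (9) is what their ansatz gives when applied formally to binary units. Clark also observed that a naive Gaussian closure misses leading terms. Our contributions are a proof that covers discontinuous gains, the lower bound for arbitrary susceptibilities, and the consequences for reconstruction. Earlier rigorous mean-field results for disordered dynamics [15–17] describe a typical unit or population averages and do not resolve individual covariances. Our proof uses sequential Gaussian conditioning, as in Bolthausen's construction [18], and the bracketing method of empirical process theory [19].

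The results have several limitations. The couplings are centered and Gaussian, so the sparse excitatory-inhibitory networks simulated in [6] are not covered. The thresholds are set to produce prescribed mean activities. The stationary statements take $N\to\infty$ before $t\to\infty$. The error is controlled on average over pairs, which leaves the precise fluctuations of a few collective modes undetermined. Finally, we do not expect the exponent $1/25$ to be sharp: for smooth units, Clark [8] predicts a Frobenius error of order one.

## X. Appendix

We prove the Proposition, taking $T\ge1$ and $N$ large. Consider two replicas with the same $J$ and independent initial states, update times and thresholds. A *point* $p=(t,\alpha)$ consists of a time $t\le T$ and a replica $\alpha\in\{1,2\}$. We extend $K$ to pairs of points by setting it to zero between different replicas.

The *gap* of a list of points is the smallest distance between two of its times in the same replica, or $1$ if that is smaller. The norm $|\cdot|_\infty$ is the largest absolute entry.

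### A. Stability of Cholesky factors

**Lemma 1.** *There are constants $c_0,c_1>0$ with the following property. Let $\Sigma$ be the restriction of $K$ to $d$ points, in any order, with gap $\delta>0$. All symmetric $\Sigma',\Sigma''$ within $c_0\delta/d$ of $\Sigma$ in $|\cdot|_\infty$ are positive definite, and their lower triangular Cholesky factors satisfy*

$$\|L(\Sigma')-L(\Sigma'')\|\le c_1d^4\delta^{-1/2}\,|\Sigma'-\Sigma''|_\infty.$$

*Proof.* Take times $t_1<\dots<t_j$ in one replica. Put $U_1=u(t_1)$ and $\delta_1=1$, and for $i\geq2$ put $U_i=u(t_i)-u(t_{i-1})$ and $\delta_i=t_i-t_{i-1}$. The covariance of $u$ is a weighted average of those of single units. A unit changes only at its updates, which occur independently in disjoint intervals. Hence

$$|\operatorname{Cov}(U_i,u(t))|\le\delta_i,\qquad |\operatorname{Cov}(U_i,U_{i'})|\le\delta_i\delta_{i'}\quad(i\ne i'). \tag{15}$$

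Before its first update a unit equals $x_k(0)$, and afterwards it is independent of $x_k(0)$. So $K(t,s)-\sigma^2e^{-\max(t,s)}$ is positive semidefinite. The subtracted kernel is that of a Brownian motion at time $\sigma^2e^{-t}$, which gives

$$\operatorname{Var}\sum_i\beta_iU_i\ge\sigma^2e^{-T}\Big[\beta_1^2+\sum_{i\ge2}\delta_i(\beta_i-\beta_1)^2\Big]\gtrsim\sum_i\delta_i\beta_i^2. \tag{16}$$

In particular, $\lambda_{\min}(\Sigma)\gtrsim\delta$.

Now let $\beta_i$ be the coefficients in the regression of any $u(t)$ on the $U_i$. By (16), $\sum\delta_i\beta_i^2\lesssim1$, and so $\sum\delta_i|\beta_i|\lesssim1$. The normal equations and (15) then give $\operatorname{Var}(U_i)|\beta_i|\lesssim\delta_i$, whence $|\beta_i|\lesssim1$. Thus the regression of any coordinate of $\Sigma$ on any set $I$ of coordinates has a coefficient vector with $\ell^1$ norm $\lesssim d$.

For $\Sigma'=\Sigma+E$ and small $c_0$, we still have $\lambda_{\min}(\Sigma')\gtrsim\delta$. The regression vector $\beta$ of coordinate $i$ changes by $(\Sigma'_{II})^{-1}(E_{Ii}-E_{II}\beta)$. The $\ell^1$ norm of this change is at most $d|E|_\infty(1+|\beta|_1)/\lambda_{\min}(\Sigma')\le1+|\beta|_1$. The bound $\lesssim d$ therefore holds throughout the stated convex neighborhood.

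For $j\le i$, let $\pi_i$ be the $i$-th basis vector minus its regression vector on coordinates $1,\dots,j-1$. Then $L_{ij}=r_{ij}/\sqrt{r_{jj}}$, where $r_{ij}=\pi_i^T\Sigma'\pi_j$. By the normal equations, the derivative of $r_{ij}$ in a direction $E$ is $\pi_i^TE\pi_j$, of size $\lesssim d^2|E|_\infty$. Moreover, $r_{jj}\gtrsim\delta$, and $r_{ij}/r_{jj}$ is a regression coefficient, of size $\lesssim d$. The derivative of $L_{ij}$ is thus $\lesssim d^3\delta^{-1/2}|E|_\infty$. Integrating along a segment proves the lemma. ∎

### B. Representation by independent units

We first replace the residuals by quantities that involve finitely many inputs. For $y_k(t)$, draw a uniform time $t^*\in[0,T]$ and use

$$x_k(t)-Te^{-(t-t^*)}\mathbf 1\{t^*\le t\}\,S_kh_k(t^*).$$

For $\zeta_k(t)$, put $t^*=t$, draw a fresh threshold, and use $H(h_k(t)-\vartheta)-m_k-S_kh_k(t)$. These *probes* are drawn independently for each unit, each replica and each of $A$ and $B$. They do not affect the dynamics and leave $\langle A\rangle$ and $\langle AB^T\rangle$ unchanged. From now on, $A$ and $B$ denote the new quantities.

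The *list* of unit $k$ consists of its update points in both replicas, in chronological order, followed by its four probe points. Let $d_k$ be its length. The input at a point $p$ is the scalar product of the row $(G_{kl})_{l\ne k}$ with $(g_lx_l(p)/\sqrt N)_{l\ne k}$.

Condition on all lists, initial states and thresholds. Reveal the inputs at the updates in chronological order, and then those at the probes. Each new vector is determined by inputs already revealed. Orthonormalize it against the earlier vectors of the same unit, and let $z_{k,i}$ be the component of the row in the new direction. If there is no new direction, take a fresh normal variable with coefficient zero.

By induction, the unrevealed components of the rows remain independent standard Gaussians. So all $z_{k,i}$ are independent standard normal variables. The data $\omega_k$, consisting of the list, initial states, thresholds and $z_k\in\mathbb R^{d_k}$, are therefore independent across units.

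The inputs of unit $k$ equal $L_kz_k$, where $L_k$ is lower triangular and $L_kL_k^T$ is the Gram matrix of its vectors. The entries of this Gram matrix differ by at most $1/N$ from those of

$$K_N(p,q)=\frac1N\sum_lg_l^2x_l(p)x_l(q).$$

Whenever a leading block of the Gram matrix is positive definite, the corresponding block of $L_k$ is its Cholesky factor. Always, $|A_k|,|B_k|\lesssim1+|z_k|$.

The *reference unit* uses the same $\omega_k$ with the inputs $u_k=L(K|_{\rm list})z_k$. The reference units are independent, and each consists of two independent copies of the unit of Sec. III. Their overlap $K_N^\circ$ has expectation $K$.

We write $\tilde O(b)$ for a quantity bounded by $b\log^cN$ outside an event whose probability decays faster than every power of $N$. Outside such an event, all $d_k$ and $|z_k|$ are at most $\log N$. We impose this truncation on each summand when applying Bernstein's inequality. It changes expectations by less than any power of $N$.

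Bernstein's inequality is used in the following form. Consider at most $e^\ell$ sums, with $\ell\geq1$, each of independent terms of size $\tilde O(1)$ and with total variance at most $\mathcal V$. Simultaneously, they deviate from their means by $\tilde O(\sqrt{\mathcal V\ell}+\ell)$. A sum of nonnegative terms is at most twice its mean plus $\tilde O(\ell)$.

### C. Concentration and regularity of the overlap

Divide $[0,T]$ into equal intervals of length of order $\lambda=N^{-1/6}$. A *cell* is a product of two such intervals with fixed replica labels.

**Lemma 2.** *We have $|K_N-K|_\infty=\tilde O(N^{-1/2})$, and the oscillation of $K_N-K$ on every cell is $\tilde O(N^{-7/12})$.*

*Proof.* We first treat $K_N^\circ-K$. Within a cell, the contribution of one unit varies only if that unit is updated in one of the two intervals, which has probability $\lesssim\lambda$. Bernstein's inequality on a grid of mesh $1/N$ bounds the values by $\tilde O(N^{-1/2})$ and the increments within cells by $\tilde O(\sqrt{\lambda/N})$. Between grid points, $K$ changes by $O(1/N)$. The overlap $K_N^\circ$ changes by $\tilde O(1/N)$, since each interval of length $1/N$ contains $\tilde O(1)$ updates. Both claims thus hold for $K_N^\circ$.

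Let $\delta_k$ be the gap of the update points of unit $k$. Define

$$w_k=c_1d_k^4\delta_k^{-1/2}|z_k|,\qquad \rho_k=\min\Big\{\frac{c_0\delta_k}{d_k},\ \min_i\frac{|u_{k,i}-\vartheta_{k,i}|}{w_k}\Big\},$$

where $i$ runs over the updates. The margin $\rho_k$ depends only on $\omega_k$. Let $\varepsilon(t)$ be $1/N$ plus the supremum of $|K_N-K|$ over times up to $t$. By Lemma 1, an update at time $t$ has the same outcome in the network and in the reference unit whenever $\varepsilon(t)<\rho_k$.

Let $\mathcal N_k(I)$ count the updates of unit $k$ in a time interval $I$. We claim that

$$\mathbb E\big[\mathcal N_k(I)\,\mathbf 1\{\rho_k\le\rho\}\big]\lesssim|I|\,\rho. \tag{17}$$

Given the list, the thresholds and $|z_k|$, the ratio $u_{k,i}/|z_k|$ is $\sigma$ times a coordinate of a uniform point on the unit sphere in $\mathbb R^{d_k}$. Since $d_k\ge4$, its density is at most $\sqrt{d_k}/\sigma_0$. Hence

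$$\mathbb P(\rho_k\le\rho\mid\text{list})\lesssim\mathbf 1\{\delta_k\le d_k\rho/c_0\}+d_k^6\,\delta_k^{-1/2}\rho.$$

Given $d_k$ and the position of one update, the other updates are independent and uniform. Conditionally, therefore, $\mathbb P(\delta_k\le r)\lesssim d_k^2r$ and $\mathbb E\,\delta_k^{-1/2}\lesssim d_k^2$. All moments of $d_k$ are bounded, and (17) follows.

Apply Bernstein's inequality at dyadic values of $\rho$. For a constant $c_2$, and simultaneously for all $\rho\in[1/N,3]$,

$$\sum_k\mathcal N_k(I)\,\mathbf 1\{\rho_k\le\rho\}\le c_2N|I|\rho+\tilde O(1). \tag{18}$$

Split $[0,T]$ into a bounded number of intervals of length at most $1/(4c_2)$, with right ends $t_j$. Each unit that departs from its reference changes the overlap by at most $2/N$. So (18) gives

$$\varepsilon(t_j)\le\tilde O(N^{-1/2})+\tfrac12\sum_{i\le j}\varepsilon(t_i).$$

Absorbing the term $i=j$ on the left and iterating yields $\varepsilon(T)=\tilde O(N^{-1/2})$. We fix a deterministic bound $\varepsilon_*=N^{-1/2}\log^cN$ for it.

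Only units with $\rho_k\le\varepsilon_*$ contribute to $K_N-K_N^\circ$. By (18), these units have $\tilde O(N\lambda\varepsilon_*)$ updates in each interval of the partition, and each update changes the difference by $O(1/N)$. Its oscillation on a cell is thus $\tilde O(\lambda N^{-1/2})$, which completes the proof. ∎

### D. Overlap of the residuals

Let $\delta_0=N^{-1/3}$. Call a unit *separated* in a replica if it has at most $\log N$ points there, including probes, and these are at least $\delta_0$ apart. This fails with probability $\lesssim\delta_0$, independently in the two replicas. Let $\tilde A_k^\alpha$ equal $A_k^\alpha$ if unit $k$ is separated in replica $\alpha$, and zero otherwise. Define $\tilde B$ in the same way.

For a symmetric kernel $K'$ with $|K'-K|_\infty\le3\varepsilon_*$, let $\varphi_k(K')$ be the product $\tilde A_k^1\tilde A_k^2$ computed from $\omega_k$ with the inputs $h(K')=L(K'|_{\rm list})z_k$. It vanishes unless the unit is separated in both replicas. In that case Lemma 1 applies, because $\varepsilon_*\log N\ll\delta_0$.

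**Lemma 3.** *In the network, $\tilde A^1\cdot\tilde A^2=\sum_k\varphi_k(K)+\tilde O(N^{5/12})$. The same holds for $B$.*

*Proof.* The argument has three steps.

*(i) Expectation at a deterministic kernel.* Given the list, the inputs $h(K')$ are Gaussian with covariance $K'$. A centered initial state contributes nothing to $\mathbb E\varphi_k(K')$. After averaging over the thresholds, every other term is a multiple of $\mathbb E[\chi(h(p))\,\chi'(h(q))]$. Here $p$ and $q$ lie in different replicas, and each of $\chi,\chi'$ is either $f_k-m_k$ or the identity.

This expectation is a smooth function of the $2\times2$ covariance matrix near $\sigma^2\mathbf 1$. Its derivatives are bounded uniformly in $f_k$, because they can be placed on the Gaussian density. At $\sigma^2\mathbf 1$ both factors are centered, so the value and the derivatives with respect to the two variances vanish. Therefore

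$$\mathbb E[\chi(h(p))\,\chi'(h(q))]=S_\chi S_{\chi'}K'(p,q)+O(\varepsilon_*^2),$$

where $S_\chi=S_k$ for $\chi=f_k-m_k$ and $S_\chi=1$ for the identity. Averaging over the lists gives

$$\mathbb E\varphi_k(K')=S_k^2\iint K'\big((r,1),(r',2)\big)\,\nu(dr)\,\nu(dr')+O(\varepsilon_*^2).$$

The signed measure $\nu$ is the expectation, restricted to separated lists, of the point mass at which the gain is evaluated minus the weighted point mass at the probe.

For $A=\zeta(t)$ the two masses coincide, so $\nu=0$. For $A=y(t)$, the last update before $t$ and the weighted probe both have density $e^{-(t-r)}$ on $[0,t]$. They cancel without the restriction, so the total variation of $\nu$ is $\lesssim\delta_0$. In both cases,

$$\sum_k|\mathbb E\varphi_k(K')|\lesssim N(\varepsilon_*^2+\varepsilon_*\delta_0^2)=\tilde O(1),\qquad \mathbb E\varphi_k(K)=0. \tag{19}$$

*(ii) Brackets.* Define $\bar w_k$ as $w_k$, but with the gap of the entire list. Suppose $K''$ is a second admissible kernel with $|K''-K'|_\infty\le\varepsilon'\le3\varepsilon_*$. By Lemma 1, the inputs differ by at most $\bar w_k\varepsilon'$. Hence $|\varphi_k(K'')-\varphi_k(K')|\lesssim\Psi_k(K',\varepsilon')$, where

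$$\Psi_k(K',\varepsilon')=(1+|z_k|)\Big[\bar w_k\varepsilon'+\sum_i\mathbf 1\{|h_i(K')-\vartheta_i|\le\bar w_k\varepsilon'\}\Big]$$

for units separated in both replicas, and $\Psi_k=0$ otherwise. The sum runs over the points that carry a threshold. We have $\Psi_k=\tilde O(1)$, and the spherical density bound used for (17) gives $\mathbb E\Psi_k\lesssim\varepsilon'$. In particular, $\varphi_k(K')-\varphi_k(K)$ has variance $\tilde O(\varepsilon_*)$.

*(iii) A finite family of kernels.* Consider all symmetric $K'$ for which $K'-K$ is constant on cells, takes values in $\mathbb Z/N$, and is bounded by $2\varepsilon_*$. This family is deterministic, and the logarithm of its size is $\tilde O(N^{1/3})$. By Lemma 2, it contains a kernel that approximates the Gram matrices of all units to within a deterministic $\varepsilon'=\tilde O(N^{-7/12})$.

Simultaneously for all $K'$ in the family, Bernstein's inequality and (19) give

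$$\sum_k\Psi_k(K',\varepsilon')=\tilde O(N\varepsilon'+N^{1/3}),$$

$$\sum_k\big[\varphi_k(K')-\varphi_k(K)\big]=\tilde O\big(\sqrt{N\varepsilon_*N^{1/3}}+N^{1/3}\big).$$

Both bounds are $\tilde O(N^{5/12})$. Since they hold for the whole family, they hold for the kernel selected by $K_N$, although this kernel depends on all the $\omega_k$. ∎

### E. Proof of the Proposition

The replicas are independent given $J$. For any observables $F$ and $F'$ of one replica, this implies

$$\mathbb E\|\langle FF'^T\rangle\|_F^2=\mathbb E\big[(F^1\cdot F^2)(F'^1\cdot F'^2)\big]. \tag{20}$$

The estimate of Lemma 3 also holds in $L^2$, because all moments involved grow at most polynomially in $N$. The terms $\varphi_k(K)$ are independent and centered, so their sum has $L^2$ norm $\lesssim\sqrt N$. Let $\tilde b_k$ be the reference expectation of $\tilde A_k\tilde B_k$. The two reference replicas are independent, and hence (20) and Lemma 3 give

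$$\mathbb E\|\langle\tilde A\tilde B^T\rangle\|_F^2=\sum_k\tilde b_k^2+\tilde O(N^{11/12}).$$

Next, $|\mathbb E\tilde A_k\tilde B_k-\tilde b_k|\lesssim\varepsilon_*+\delta_0^{1/2}$. For a unit separated in both replicas, this follows from the bracket $\Psi_k(K,\varepsilon_*)$, which bounds the change of this product too. On the complementary event it follows from the Cauchy-Schwarz inequality, which also gives $|\tilde b_k-b_k|\lesssim\delta_0^{1/2}$. Expanding the square, we obtain

$$\mathbb E\|\langle\tilde A\tilde B^T\rangle-\operatorname{diag}(b_k)\|_F^2=\tilde O(N^{11/12}).$$

It remains to restore $A'=A-\tilde A$ and $B'=B-\tilde B$. A unit contributes to $A'^1\cdot A'^2$ only if separation fails in both replicas. This overlap is therefore $\tilde O(N\delta_0^2)=\tilde O(N^{1/3})$, also in $L^2$, and the same holds for $B'$. By (20) and the Cauchy-Schwarz inequality, each of $\langle A'\tilde B^T\rangle$, $\langle\tilde AB'^T\rangle$ and $\langle A'B'^T\rangle$ has mean squared Frobenius norm $\tilde O(N^{5/6})$. This proves the first bound of the Proposition.

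The second bound follows from Lemma 3 and (19):

$$\mathbb E|\langle A\rangle|^2\le2\,\mathbb E[\tilde A^1\cdot\tilde A^2]+2\,\mathbb E[A'^1\cdot A'^2]=\tilde O(N^{5/12}).\qquad∎$$

## References

1. R. J. Glauber, J. Math. Phys. **4**, 294 (1963).
2. A. Crisanti and H. Sompolinsky, Phys. Rev. A **37**, 4865 (1988).
3. C. van Vreeswijk and H. Sompolinsky, Neural Comput. **10**, 1321 (1998).
4. I. Ginzburg and H. Sompolinsky, Phys. Rev. E **50**, 3171 (1994).
5. A. Renart et al., Science **327**, 587 (2010).
6. D. Dahmen, H. Bos and M. Helias, *Correlated fluctuations in strongly-coupled binary networks beyond equilibrium*, arXiv:1512.01073.
7. X. Shen and Y. Hu, *Covariance spectrum in nonlinear recurrent neural networks*, arXiv:2508.05288.
8. D. G. Clark, *Linear equivalence of nonlinear recurrent neural networks*, arXiv:2604.23489.
9. A. J. Wakhloo, preprint (2026), as described in [8].
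10. C. Keup, T. Kühn, D. Dahmen and M. Helias, Phys. Rev. X **11**, 021064 (2021).
11. Z. D. Bai and Y. Q. Yin, Probab. Theory Relat. Fields **73**, 555 (1986).
12. A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability* (Cambridge University Press, 2006).
13. D. G. Clark, L. F. Abbott and A. Litwin-Kumar, Phys. Rev. Lett. **131**, 118401 (2023).
14. H.-L. Zeng, E. Aurell, M. Alava and H. Mahmoudi, Phys. Rev. E **83**, 041135 (2011).
15. G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields **102**, 455 (1995).
16. M. Grunwald, Probab. Theory Relat. Fields **106**, 187 (1996).
17. Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborová, *Sequential dynamics in Ising spin glasses*, arXiv:2506.09877.
18. E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).
19. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, 1996).
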